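\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\tLOP}{t_{\mathrm{LOP}}}
\newcommand{\trav}{\mathsf{traverse}}
\newenvironment{algo}[2]
  {\begin{mdframed}[nobreak=true,skipabove=2mm,skipbelow=2mm]%
   \noindent\textbf{#1} (\textit{#2}).\ }
  {\end{mdframed}}

\begin{document}

\title{Traversing 0/1-polytopes via optimization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merino and M\"utze proved that a greedy rule finds a Hamilton path on the skeleton of every 0/1-polytope in~$\mathbb{R}^n$, and that each step along the path can be computed with $\cO(\log n)$ calls to a linear optimization algorithm, in linear extra space.
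We give a short and self-contained proof of this theorem.
The path is produced by a five-step recursive procedure that is called once per vertex.
A single induction shows that the procedure is correct and obeys the greedy rule, and the worst-case delay can be read off from the order of its steps.
The theorem on cost-optimal vertices follows in a few lines.
With a modified binary search, the same procedure also uses only constantly many optimization calls per vertex on average, as does the recent algorithm of Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze, while keeping the logarithmic worst-case bound.
\end{abstract}

\maketitle

\section{Introduction}

Spanning trees, matchings, antichains and many other combinatorial objects are subsets of a ground set $[n]:=\{1,\ldots,n\}$, so a family of them can be viewed as a set $X\subseteq\{0,1\}^n$.
The elements of~$X$ are the vertices of the \emph{0/1-polytope} $\conv(X)$, and the vertices and edges of this polytope form its \emph{skeleton}.
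A Hamilton path on the skeleton is a Gray code for the family.
As $X$ is usually huge and given only implicitly, one wants to output such a path with little memory and with small \emph{delay}.
By this we mean the longest time that passes before the first visit of a vertex, between two consecutive visits, or after the last one.
Merino and M\"utze~\cite{MM24} showed that this is possible whenever linear functions can be optimized efficiently over~$X$.

\subsection{Our contribution}

We give a short proof of their result, stated as Theorems~\ref{thm:greedy} and~\ref{thm:delay} below.
The earlier proofs~\cite{MM24,FHMMM26} follow the algorithm through the suffix tree of~$X$, and they track how the set of unexplored branchings of this tree changes from one vertex to the next.
We need neither the tree nor this set, and use the following two observations instead.
\begin{itemize}[leftmargin=3ex]
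\item Group the vertices other than the initial one by the last position in which they differ from it.
Each group consists of all vertices with a certain suffix, so it is a smaller instance of the same problem.
The greedy rule simply solves these instances one after the other.
\item If the next nonempty group is located \emph{before} the current one is entered, then returning from the recursion needs no optimization.
This gives the worst-case bound on the delay.
\end{itemize}
The proof consists of three short lemmas.
Beyond the definitions, it uses only the fact that a face of a face of a polytope is a face.

\subsection{The basic algorithm}

For $x,y\in\{0,1\}^n$, let $d(x,y)$ be the number of positions in which $x$ and~$y$ differ, and let $\lambda(x,y)$ be the largest such position, with $\lambda(x,x):=0$.
The greedy algorithm from~\cite{MM24} is the following.

\begin{algo}{Algorithm~P}{Greedy traversal}
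The input is a set $X\subseteq\{0,1\}^n$ and a vertex $\tx\in X$.
\begin{enumerate}[label={\bfseries P\arabic*.},leftmargin=9mm,noitemsep,topsep=3pt]
\item{} [Start] Let $x\gets\tx$.
\item{} [Visit] Visit~$x$, and stop if no unvisited vertex is left.
\item{} [Position] Let $\beta$ be the least value of $\lambda(x,y)$ over all unvisited $y\in X$.
\item{} [Candidates] Among all $y\in X$ with $\lambda(x,y)=\beta$, visited or not, let $N$ be the set of those with least~$d(x,y)$.
\item{} [Move] Replace $x$ by an element of~$N$, and go to~P2.
\end{enumerate}
\end{algo}

A \emph{tiebreaking rule} is any way of making the choices in step~P5.
An ordering of~$X$ is \emph{genlex} if, for every suffix, the vertices having this suffix form a contiguous segment.

\begin{theorem}[{\cite[Theorems~1 and~18]{MM24}}]
\label{thm:greedy}
Let $X\subseteq\{0,1\}^n$ and $\tx\in X$.
However ties are broken, the vertices visited by Algorithm~\textup{P} form a genlex Hamilton path on the skeleton of~$\conv(X)$ with first vertex~$\tx$.
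\end{theorem}

\subsection{Reduction to linear optimization}

We access $X$ only through a solver for the following problem, called \emph{linear optimization with prescription} in~\cite{MM24}.
\begin{enumerate}[label=\fbox{LOP},leftmargin=14mm]
\item Given $w\in\mathbb{R}^n$ and prescribed values for some of the coordinates, find a vertex $y\in X$ that minimizes $w\cdot y$ among those with the prescribed values, or report that there is none.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~22]{MM24}}]
\label{thm:delay}
Let $X\subseteq\{0,1\}^n$, and assume that we have a solver for problem~\textup{LOP} with weights in $\{-1,0,+1\}$ that takes time $\tLOP=\Omega(n)$.
Then, from every initial vertex and however ties are broken, the path of Algorithm~\textup{P} can be computed with delay $\cO(\tLOP\log n)$.
Besides the space used by the solver, only $\cO(n)$ words are needed.
\end{theorem}

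We assume $n\geq 2$ in all time bounds.
As in~\cite{MM24}, the time bound counts the choice of an element of~$N$ as part of the corresponding call to the solver, which may return any optimal solution.
The statement in~\cite{MM24} names a particular implementation of Algorithm~P, called Algorithm~P$^*$.
Our proof covers that implementation as well; see Remark~\ref{rem:Pstar}.

\subsection{Related work}

Hamilton paths exist on all 0/1-polytopes by a theorem of Naddef and Pulleyblank~\cite{NP84}.
The adjacency criterion in Lemma~\ref{lem:edge} is also theirs~\cite{NP81,NP84} (see \cite[Lemma~14]{MM24}), and we include a proof.
Merino and M\"utze~\cite{MM24} reach Theorems~\ref{thm:greedy} and~\ref{thm:delay} through more than a dozen intermediate statements on genlex orderings, prefix graphs, unseen branchings and a stack of intervals, several of which apply to more general graphs.

Fink, Hlad\'ik, Merino, Mi\v{c}ka and M\"utze~\cite{FHMMM26} gave a streamlined treatment, which is the simplest one known to us.
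They keep all unseen branchings of the suffix tree on a stack, refill the stack by an auxiliary recursion, and obtain total time $\cO(\tLOP|X|)$ from a charging argument.
This amortized bound does not imply Theorem~\ref{thm:delay}.
For $X=\{0,1\}^n$, their algorithm calls the solver at least $n$ times before the first visit, and at least $n$ times in the step that flips the last bit.

Our proof uses several known ideas.
Partitioning a solution set according to the first (here, last) disagreement with one known solution is the device by which Murty~\cite{Mur68} and Lawler~\cite{Law72} list solutions in order of cost.
The optimization instances and the binary search in Lemma~\ref{lem:oracle} are those of \cite[Lemmas~20 and~21]{MM24}, and Algorithm~P$^*$ also computes branchings ahead of their use.
What we add is the recursive formulation, in which one induction replaces the separate analyses of the greedy rule and of a data structure that simulates it.

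\subsection{Outline of this paper}

Section~\ref{sec:prelim} introduces balls and shells.
Theorem~\ref{thm:greedy} is proved in Section~\ref{sec:rec}, and Theorem~\ref{thm:delay} in Section~\ref{sec:opt}.
Section~\ref{sec:ext} contains two extensions that are not needed for these proofs, and Section~\ref{sec:open} lists two questions.

\section{Preliminaries}
\label{sec:prelim}

We write $[a,b]:=\{a,a+1,\ldots,b\}$.
For $x\in X$, $k\in[n+1]$ and $i\in[n]$, we define the \emph{ball}~$B_k(x)$ and the \emph{shell}~$S_i(x)$ by
\[
B_k(x):=\{y\in X\mid\lambda(x,y)<k\},\qquad
S_i(x):=\{y\in X\mid\lambda(x,y)=i\}.
\]
Thus $B_{n+1}(x)=X$, and $B_k(x)$ is the disjoint union of $\{x\},S_1(x),\ldots,S_{k-1}(x)$.
The ball consists of all vertices with suffix $x_k\cdots x_n$, and the shell of all vertices with suffix $(1-x_i)\,x_{i+1}\cdots x_n$.
Comparing these suffixes gives
\begin{align}
y\in S_i(x)\quad&\Longrightarrow\quad B_i(y)=S_i(x),
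\label{eq:shell}\\
y\in B_i(x)\quad&\Longrightarrow\quad B_i(y)=B_i(x)\ \text{ and }\ S_j(y)=S_j(x)\text{ for all }j\geq i.
\label{eq:center}
\end{align}
For $0\leq i<k$, let $\sigma_k(x,i)$ be the least $j\in[i+1,k-1]$ with $S_j(x)\neq\emptyset$, and let $\sigma_k(x,i):=k$ if there is no such~$j$.

\section{Shells and a simple recursive algorithm}
\label{sec:rec}

In this section, we prove Theorem~\ref{thm:greedy} by analyzing the following algorithm.

\begin{algo}{Algorithm~R}{Recursive traversal by shells}
Set $x\gets\tx$ and call $\trav(n+1)$.
The variable~$x$ is global.
The procedure $\trav(k)$ has local variables $i,j$ and runs as follows.
\begin{enumerate}[label={\bfseries R\arabic*.},leftmargin=9mm,noitemsep,topsep=3pt]
\item{} [Visit] Visit~$x$, and set $i\gets\sigma_k(x,0)$.
\item{} [Done?] If $i=k$, return.
\item{} [Look ahead] Set $j\gets\sigma_k(x,i)$.
\item{} [Move] Replace $x$ by any $y\in S_i(x)$ with least $d(x,y)$.
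\item{} [Recurse] Call $\trav(i)$, then set $i\gets j$ and go to~R2.
\end{enumerate}
\end{algo}

For example, let $X=\{000,100,010,001,101\}$ and $\tx=000$.
The shells of~$\tx$ are $\{100\}$, $\{010\}$ and $\{001,101\}$.
The third one is entered at~$001$, which is closer to~$010$ than $101$ is, and so the output is $000,100,010,001,101$.

\begin{lemma}
\label{lem:rec}
Suppose that $\trav(k)$ is called with $x=u$ while no vertex of~$B_k(u)$ has been visited.
Then this call, including its subcalls, visits every vertex of~$B_k(u)$ once, visits no other vertex, and returns.
Moreover, each execution of step~\textup{R4} during this time starts with
\begin{equation}
\label{eq:greedy}
i=\min\{\lambda(x,y)\mid y\in X\text{ unvisited}\}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on~$k$.
We claim that whenever the call reaches step~R2, it has visited exactly the vertices of~$B_i(u)$, once each, and that $i=k$ or $S_i(u)\neq\emptyset$.
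This holds the first time, because $i=\sigma_k(u,0)$ and hence $B_i(u)=\{u\}$.

Suppose that the claim holds with $i<k$.
As $x$ is the vertex visited last, we have $x\in B_i(u)$.
So \eqref{eq:center} gives $B_i(x)=B_i(u)$ and $S_i(x)=S_i(u)$, and step~R3 computes $j=\sigma_k(u,i)$.
All of~$B_i(u)$ has been visited, whereas no vertex of the nonempty set $S_i(u)\subseteq B_k(u)\setminus B_i(u)$ has.
This proves~\eqref{eq:greedy} for the coming move.
After the move we have $B_i(x)=S_i(u)$ by~\eqref{eq:shell}.
By induction, $\trav(i)$ visits exactly the vertices of this set, once each, and its moves satisfy~\eqref{eq:greedy}.
The call has then visited $B_i(u)\cup S_i(u)=B_j(u)$, so the claim holds again after setting $i\gets j$.

As $i$ increases in each round, the call eventually returns with $i=k$.
\end{proof}

The next lemma shows that step~R4 moves along an edge.
For fixed $x\in X$ and $T\subseteq[n]$, consider the affine function of~$z$ given by
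\begin{equation}
\label{eq:affine}
d_T(x,z):=\sum\nolimits_{\ell\in T}(1-2x_\ell)(z_\ell-x_\ell).
\end{equation}
For $z\in\{0,1\}^n$, it counts the positions in~$T$ where $z$ differs from~$x$.
In particular, $d_{[n]}(x,z)=d(x,z)$.

\begin{lemma}
\label{lem:edge}
If $y$ minimizes $d(x,y)$ over~$S_i(x)$, then $x$ and~$y$ are adjacent on the skeleton of~$\conv(X)$.
\end{lemma}

\begin{proof}
Fix each coordinate in which $x$ and~$y$ agree at their common value.
As these values are 0 or~1, this defines a face~$F$ of~$\conv(X)$ that contains $x$ and~$y$.
A vertex~$z$ of~$F$ with $z_i\neq x_i$ lies in~$S_i(x)$ and differs from~$x$ only where $y$ does, so $z=y$ by minimality.
Hence the affine function
\[
g(z):=d_{[n]}(x,z)-d(x,y)\,d_{\{i\}}(x,z)
\]
equals $d(x,z)$ at every vertex $z\neq y$ of~$F$, and $g(y)=0$.
So $g$ vanishes at $x$ and~$y$ and is positive at all other vertices of~$F$.
The segment from $x$ to~$y$ is therefore a face of~$F$, and thus of~$\conv(X)$.
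\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
By Lemma~\ref{lem:rec} with $k=n+1$ and Lemma~\ref{lem:edge}, every run of Algorithm~R traces a Hamilton path from~$\tx$.
By~\eqref{eq:greedy}, the vertices eligible in step~R4 are exactly those that step~P4 would put into~$N$ after the same sequence of visits.
Consequently, Algorithms~P and~R produce the same path when they break ties in the same way.
Finally, the vertices with a given suffix form a ball $B_k(x)$ around each of its members~$x$.
By~\eqref{eq:greedy}, the path does not leave this ball before it has visited all of it, so the path is genlex.
\end{proof}

\section{Implementation by linear optimization}
\label{sec:opt}

In this section, we bound the delay of Algorithm~R.
We first express its steps as instances of problem~LOP, each of which takes time $\cO(n)$ to set up and to evaluate.

\begin{lemma}
\label{lem:oracle}
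Step~\textup{R4} needs one call to a solver for problem~\textup{LOP} with weights in $\{-1,0,+1\}$.
Computing $\sigma_k(x,i)$ needs at most $\lceil\log_2(n+1)\rceil$ such calls.
\end{lemma}

\begin{proof}
Balls and shells are defined by prescribing a suffix, and the coefficients of~$z$ in~\eqref{eq:affine} lie in $\{-1,0,+1\}$.
So one call minimizes or maximizes $d_T(x,\cdot)$ over a ball or a shell.
With $T=[n]$ this settles step~R4.

For $0\leq a<m\leq n$, we \emph{test} the interval $T=[a+1,m]$ by maximizing $d_T(x,y)$ over $y\in B_{m+1}(x)$.
A vertex~$y$ of this ball has $d_T(x,y)>0$ if and only if $\lambda(x,y)\in T$.
Hence the maximum is positive if and only if $x$ has a nonempty shell with index in~$T$.
For $i<m<k$, testing $[i+1,m]$ thus decides whether $\sigma_k(x,i)\leq m$, and binary search finds $\sigma_k(x,i)$ among its at most $n+1$ possible values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delay}]
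We have seen that Algorithm~R computes the path of Algorithm~P.
The parameter~$k$ decreases along nested calls, so at most $n+1$ calls are active at any time.
Each of them stores three integers, which gives the space bound.

The first visit takes place immediately.
After any visit, the algorithm evaluates $\sigma$ once in step~R1.
It then returns from at most $n+1$ calls.
Each return takes constant time, as it is followed only by the assignment $i\gets j$ and the comparison in step~R2.
After that, the algorithm either has finished, or it executes steps~R3 and~R4 once and starts a call whose first action is the next visit.
By Lemma~\ref{lem:oracle}, this amounts to at most $2\lceil\log_2(n+1)\rceil+1$ calls to the solver and $\cO(n\log n)$ further time.
As $\tLOP=\Omega(n)$, the delay is $\cO(\tLOP\log n)$.
\end{proof}

\begin{remark}
\label{rem:Pstar}
Algorithm~P$^*$ from~\cite{MM24} is Algorithm~R with the recursion unrolled.
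It keeps a stack of intervals.
To \emph{offer} an interval means to compute the least index in it of a nonempty shell of~$x$, and to push the interval together with this value if the value exists.
The algorithm first offers~$[n]$.
After each visit it stops if the stack is empty.
Otherwise it pops an interval~$I$ with value~$\beta$, moves to a closest vertex in~$S_\beta(x)$, and offers $I\setminus[\beta]$ and then~$[\beta-1]$.

Now look at Algorithm~R just after a step~R1.
Give the innermost call the interval $[k-1]$ with value~$i$, give every other active call the interval $[i+1,k-1]$ with value~$j$, and omit the calls whose value equals their parameter~$k$.
After the first visit this list is the stack of Algorithm~P$^*$, and the two change in the same way from one visit to the next.
Indeed, the innermost call that was not omitted makes the next move, with $i$ equal to its value~$\beta$.
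Its interval~$I$ becomes $I\setminus[\beta]$, and its subcall gets~$[\beta-1]$.
The new values agree too, because $\sigma_k(x,\beta)$ is the same before and after the move by~\eqref{eq:center}.
So Algorithm~P$^*$ computes the same path, with at most two evaluations of~$\sigma$ and one move per visit, and the bounds of Theorem~\ref{thm:delay} hold for it.
\end{remark}

\section{Two extensions}
\label{sec:ext}

\subsection{Cost-optimal solutions}

For $c\in\mathbb{Z}^n$, let $X_c$ be the set of minimizers of $c\cdot x$ over~$X$, so that $\conv(X_c)$ is a face of~$\conv(X)$.
We scale the costs as in~\cite{MM24}, but use this only to build a solver for~$X_c$, so no part of the analysis has to be repeated.

\begin{corollary}[{\cite[Theorem~26]{MM24}}]
Assume that problem~\textup{LOP} for~$X$ can be solved in time $\tLOP=\Omega(n)$ for all weight vectors $w+nc$ with $w\in\{-1,0,+1\}^n$.
Then, from every $\tx\in X_c$ and however ties are broken, Algorithm~\textup{R} applied to~$X_c$ traces a genlex Hamilton path on the skeleton of~$\conv(X_c)$ with delay $\cO(\tLOP\log n)$.
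\end{corollary}

\begin{proof}
By Theorems~\ref{thm:greedy} and~\ref{thm:delay}, it suffices to solve problem~LOP for~$X_c$ and $w\in\{-1,0,+1\}^n$ in time $\cO(\tLOP)$.
We may assume that some coordinate is prescribed, as otherwise we try both values of the first coordinate and keep the better answer.
Then the values $w\cdot y$ of two feasible vertices $y\in X$ differ by at most $n-1$, while their values $nc\cdot y$ differ by a multiple of~$n$.
So a feasible $y\in X$ that minimizes $(w+nc)\cdot y$ minimizes $c\cdot y$, and subject to this it minimizes $w\cdot y$.
If $c\cdot y=c\cdot\tx$, then $y$ is the desired solution.
If not, or if $X$ has no feasible vertex, then $X_c$ has none.
\end{proof}

\subsection{Amortized delay}

Fink et al.~\cite{FHMMM26} observed that a positive test exhibits a nonempty shell, and that it pays to remember it.
Alternating their test with bisection gives their amortized bound, up to the constant, together with the worst-case bound.

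\begin{theorem}
Algorithm~\textup{R} can be implemented so that the bounds of Theorem~\ref{thm:delay} hold and the solver is called fewer than $5|X|$ times in total.
\end{theorem}

\begin{proof}
We change only the computation of~$\sigma$.
Each call $\trav(k)$ gets a local stack that initially contains~$k$.
To compute $\sigma_k(x,i)$, set $a\gets i$, and let $b$ always denote the top entry of the stack.
While $b>a+1$, test $[a+1,m]$, where $m=b-1$ in odd rounds and $m=\lfloor(a+b)/2\rfloor$ in even rounds.
If the test is positive with maximizer~$y$, push $\lambda(x,y)$, and otherwise set $a\gets m$.
When $b=a+1$, pop $b$ and return it.

The entries of the stack decrease towards the top, and they exceed all values popped so far, including the argument~$i$ of the next evaluation.
By~\eqref{eq:center}, every entry other than~$k$ remains the index of a nonempty shell of~$x$ while it is on the stack.
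Hence $a<\sigma_k(x,i)\leq b$ holds throughout, and the result is correct.
Each even round shrinks $b-a$ to at most $\lceil(b-a)/2\rceil$, so an evaluation has $\cO(\log n)$ rounds.
While $\trav(k)$ waits for $\trav(i)$, its stack lies in $[i+1,k]$, so all stacks together have at most $n+1$ entries.
The bounds of Theorem~\ref{thm:delay} therefore still hold.

An odd round either pushes an index or is the last round, so an evaluation with $p$ pushes uses at most $2p+1$ tests.
A call pushes each index at most once, and it later makes a subcall with that index as parameter.
There is one call per vertex, so there are $|X|-1$ subcalls.
In total we thus have at most $|X|-1$ pushes, $2|X|-1$ evaluations of~$\sigma$, and $|X|-1$ moves, which gives at most $5|X|-4$ calls to the solver.
\end{proof}

\section{Open questions}
\label{sec:open}

We end with two questions that our argument leaves unanswered.
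\begin{itemize}[leftmargin=3ex]
\item Can some Hamilton path, not necessarily genlex, be computed with worst-case delay $\cO(\tLOP)$, including the time before the first visit, when only weights in $\{-1,0,+1\}$ are allowed?
\item The procedure $\trav$ has no control over the vertex at which it ends.
Is there a similarly short recursion that computes a Hamilton cycle with delay $\cO(\tLOP\log n)$ whenever $|X|\geq 3$?
\end{itemize}

\end{document}
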